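\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\sN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem*{ENPdefinition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Small holes and the Neumann P\'olya inequality]
{An Elementary Proof that the Enhanced Neumann P\'olya Inequality Survives the Removal of Small Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Jiang, Lin and Wang proved that their Enhanced Neumann P\'olya inequality persists when a small smooth hole is cut out anywhere in the domain. Their proof rests on Seeley's sharp remainder estimate in Weyl's law. We give an elementary, self-contained proof. The half of Seeley's estimate that is needed follows from Bessel's inequality and integration by parts, without the wave equation or a Tauberian theorem. The rest of the argument takes less than a page, and shows that the loss in the constants can be made arbitrarily small.
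\end{abstract}

\maketitle

\section{Introduction}

\subsection{P\'olya's conjecture and small holes}
Let $n\ge2$, and let $\Omega\subset\R^n$ be a bounded domain for which the embedding $H^1(\Omega)\subset L^2(\Omega)$ is compact. We list its Neumann eigenvalues as $0=\mu_0(\Omega)<\mu_1(\Omega)\le\cdots$ and put
\[
\sN^N_\Omega(\lambda):=\#\{j:\mu_j(\Omega)<\lambda\},\qquad L_{0,n}:=\frac{\omega_n}{(2\pi)^n},
\]
where $\omega_n$ is the volume of the unit ball. The Neumann part of P\'olya's conjecture \cite{Pol54} says that $\sN^N_\Omega(\lambda)\ge L_{0,n}|\Omega|\lambda^{n/2}$ for every $\lambda>0$. It is known, among other cases, for tiling domains \cite{Pol61,Kel66} and for balls \cite{FLPS23,FLPS26,Li26}. A recent preprint of Tang and Wang \cite{TW26} treats simply connected planar Lipschitz domains.

To reach domains with holes, He, Jiang, Lin and Wang \cite{HJLW26} introduced the following stronger property.

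\begin{ENPdefinition}
The domain $\Omega$ satisfies the \emph{Enhanced Neumann P\'olya (ENP) inequality} with constants $C_1,C_2>0$ if
\[
\sN^N_\Omega(\lambda)\ge L_{0,n}|\Omega|\lambda^{\frac n2}+\max\left(C_1\lambda^{\frac{n-1}2},C_2\right)\qquad\text{for all }\lambda>0.
\]
\end{ENPdefinition}

Their main result \cite[Theorem 1.1]{HJLW26} is that this property is stable under the removal of a small hole, wherever the hole is placed. It has a Dirichlet predecessor in the work of Jiang and Lin \cite{JL26}. We prove it in the following form, which also keeps track of the constants.

\begin{theorem}\label{general}
Suppose that $\Omega$ satisfies the ENP inequality with constants $C_1,C_2$. Let $U\subset\R^n$ be a bounded domain with smooth boundary, and let $0<\delta<1$. There is $a_0>0$, depending only on $\Omega$, $C_1$, $C_2$, $U$ and $\delta$, with the following property. Whenever $0<a<a_0$ and $\overline{x+aU}\subset\Omega$, the set
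\[
\Omega'=\Omega\setminus\overline{x+aU}
\]
satisfies the ENP inequality with constants $(1-\delta)C_1$ and $(1-\delta)C_2$. Hence the Neumann part of P\'olya's conjecture holds for $\Omega'$.
\end{theorem}

We keep the outline of \cite{HJLW26}: Neumann bracketing for large $\lambda$, and restriction of eigenfunctions to $\Omega'$ for small $\lambda$. In \cite{HJLW26} the first step uses Seeley's theorem, and the second uses $L^\infty$ bounds for the eigenfunctions of $\Omega$. Neither is used here. For the second step, square integrability is enough. The real difficulty lies in the first step, to which we now turn.

\subsection{An elementary bound for the spectrum of the hole}
Bracketing requires the following estimate.

\begin{proposition}\label{weyl}
For every bounded domain $U\subset\R^n$ with smooth boundary there is a constant $\alpha>0$ such that
\begin{equation}\label{eq:weyl}
\sN^N_U(\lambda)\le L_{0,n}|U|\lambda^{\frac n2}+\alpha\lambda^{\frac{n-1}2}+1\qquad\text{for all }\lambda>0.
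\end{equation}
\end{proposition}

This is the upper half of Seeley's asymptotic formula \cite{See78,See80}, which is proved by constructing a parametrix for the wave equation near the boundary and applying a Fourier Tauberian theorem; see also \cite[\S17.5]{Hor85}. Courant's decomposition into cubes \cite{Cou20} gives \eqref{eq:weyl} only with an extra factor $\log\lambda$ in the remainder. The surplus in the ENP inequality cannot absorb that factor, however small the hole.

We prove \eqref{eq:weyl} directly, starting from the identity
\[
\lambda\,\sN^N_U(\lambda)=\sum_{\mu_j<\lambda}\mu_j+\sum_{\mu_j<\lambda}(\lambda-\mu_j).
\]
The second sum is a Riesz mean, and Riesz means are easy to bound with a remainder of the right order. The main point is that the first sum is also bounded by a weighted Riesz mean, with an error of the right order. We obtain this by applying the operators
\[
x_i+\lambda^{-\frac12}\left(V\cdot\nabla+\tfrac12\Div V\right),\qquad V\text{ tangent to }\partial U,
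\]
to the eigenfunctions with eigenvalue below $\lambda$.

The method belongs to the family of commutator sum rules of Harrell and Stubbe \cite{HS97,HS11} and Levitin and Parnovski \cite{LP02}. The closest of these works is \cite{HS11}, where non-self-adjoint auxiliary operators are used to compare the Riesz means of orders two and one. Balancing a symmetric operator against a skew-symmetric one is also the idea behind Bogoliubov's inequality in statistical mechanics. Our bound for the Riesz mean is the argument of Berezin \cite{Ber72} and Li--Yau \cite{LY83}, localized as in Frank--Geisinger \cite{FG11}, and we also use an identity of Rellich type \cite{Rel40}. To our knowledge, what is new is the choice of operators above and the resulting proof of \eqref{eq:weyl}. We quote only the min--max principle and textbook facts on Sobolev spaces and elliptic regularity.

\subsection*{Plan of the paper}
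Proposition \ref{weyl} is proved in \S\ref{pre} and Theorem \ref{general} in \S\ref{pfgeneral}. The two sections can be read independently.

\medskip
\noindent\textbf{AI-use statement.} This paper, including its proofs, was written by an AI model.

\section{Bounds for a Riesz mean and for the counting function}\label{pre}

In this section $U$ is a bounded domain with smooth boundary and outer unit normal $\nu$, and $d$ is the distance to $\partial U$. Unless marked otherwise, integrals are over $U$, and $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ refer to $L^2(U)$. Let $u_0,u_1,\ldots\in C^\infty(\overline U)$ be a real orthonormal basis of Neumann eigenfunctions, with eigenvalues $\mu_j$. Fix $\lambda\ge1$ and put
\[
J=\{j:\mu_j<\lambda\}.
\]
The constants denoted by $C$, and those implicit in $O(\cdot)$, are independent of $\lambda$ and of $j\in J$.

We first recall a standard crude bound:
\begin{equation}\label{eq:crude}
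\rho:=\sum_{j\in J}u_j^2\le C\lambda^{\frac n2}\ \text{ on }U,\qquad\text{and hence}\qquad |J|\le C\lambda^{\frac n2}.
\end{equation}
Elliptic regularity \cite[Ch.~5, \S7]{Tay11} gives $\|f\|_{H^{s+2}}\le C_s(\|\Delta f\|_{H^s}+\|f\|)$ for integers $s\ge0$ and smooth $f$ with $\partial_\nu f=0$. By iteration, $\|f\|_{H^{2n}}\le C\lambda^n\|f\|$ on the span of $\{u_j\}_{j\in J}$. On this span the Gagliardo--Nirenberg inequality $\|f\|_{L^\infty}\le C\|f\|^{3/4}\|f\|_{H^{2n}}^{1/4}$ \cite[Ch.~5]{AF03} therefore gives $\|f\|_{L^\infty}\le C\lambda^{n/4}\|f\|$. For $y\in U$, the function $f=\sum_{j\in J}u_j(y)u_j$ has $f(y)=\|f\|^2=\rho(y)$, and \eqref{eq:crude} follows.

\subsection{A weighted Berezin inequality}

\begin{lemma}\label{berezin}
If $w\in C^\infty(\overline U)$ is positive on $\overline U$, then
\[
\sum_{j\in J}(\lambda-\mu_j)\int wu_j^2\le\frac{2L_{0,n}}{n+2}\,\lambda^{1+\frac n2}\int w+C\lambda^{\frac{n+1}2}.
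\]
\end{lemma}

\begin{proof}
Let $\chi=\sqrt w\,\min(1,\sqrt\lambda\,d)$. Extended by zero, $\chi u_j$ belongs to $H^1(\R^n)$. Testing the eigenvalue equation with $\chi^2u_j$ gives $\|\nabla(\chi u_j)\|^2=\mu_j\|\chi u_j\|^2+\int|\nabla\chi|^2u_j^2$. By Plancherel's theorem,
\[
(\lambda-\mu_j)\int\chi^2u_j^2=\int_{\R^n}(\lambda-|\xi|^2)\,|\widehat{\chi u_j}(\xi)|^2\,d\xi+\int|\nabla\chi|^2u_j^2 .
\]
Bessel's inequality gives $\sum_j|\widehat{\chi u_j}(\xi)|^2\le(2\pi)^{-n}\int\chi^2$. Since $\chi^2\le w$, we obtain
\[
\sum_{j\in J}(\lambda-\mu_j)\int wu_j^2\le\int_{\R^n}(\lambda-|\xi|^2)_+\frac{d\xi}{(2\pi)^n}\cdot\int w+\int\left(|\nabla\chi|^2+\lambda(w-\chi^2)\right)\rho .
\]
The $\xi$-integral equals $\frac2{n+2}L_{0,n}\lambda^{1+n/2}$. The factor multiplying $\rho$ is $O(\lambda)$ on the layer $\{d\le\lambda^{-1/2}\}$, which has volume $O(\lambda^{-1/2})$, and it is $O(1)$ elsewhere. So the last integral is $O(\lambda^{(n+1)/2})$ by \eqref{eq:crude}.
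\end{proof}

\subsection{A commutator inequality}
Call a smooth vector field $V$ on $\overline U$ \emph{tangent} if $V\cdot\nu=0$ on $\partial U$, and set
\[
A_Vf=V\cdot\nabla f+\tfrac12(\Div V)f.
\]
Since $fA_Vg+gA_Vf=\Div(fgV)$, the operator $A_V$ is skew-symmetric on $C^\infty(\overline U)$ when $V$ is tangent. Recall that a commutator of first-order differential operators is again of first order. Any fixed first-order operator $B$ satisfies $\|Bu_j\|=O(\sqrt\lambda)$ for $j\in J$.

\begin{lemma}\label{commutator}
If $V$ is tangent and $1\le i\le n$, then
\[
2\sum_{j\in J}\int\partial_iu_j\,(V\cdot\nabla u_j)\le\sum_{j\in J}(\lambda-\mu_j)\int(V\cdot e_i)\,u_j^2+C\sqrt\lambda\,|J|.
\]
\end{lemma}

\begin{proof}
Put $A=A_V$, $\epsilon=\lambda^{-1/2}$, $T=x_i+\epsilon A$ and $T^*=x_i-\epsilon A$. Let $t_{lj}=\ip{u_l}{Tu_j}=\ip{T^*u_l}{u_j}$. Expanding $Tu_j\in H^1(U)$ in eigenfunctions and dropping the terms with $\mu_l\ge\lambda$, we get
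\[
\|\nabla Tu_j\|^2-\lambda\|Tu_j\|^2\ge-\sum_{l\in J}(\lambda-\mu_l)\,t_{lj}^2 .
\]
Sum over $j\in J$ and use Bessel's inequality $\sum_{j\in J}t_{lj}^2\le\|T^*u_l\|^2$. With the notation $q_j(f,g)=\int(\nabla f\cdot\nabla g-\mu_jfg)$, the result is
\begin{equation}\label{eq:positive}
\sum_{j\in J}\Big[q_j(Tu_j,Tu_j)+(\lambda-\mu_j)\left(\|T^*u_j\|^2-\|Tu_j\|^2\right)\Big]\ge0 .
\end{equation}

It remains to evaluate the terms of \eqref{eq:positive}. We drop the index $j$ and note that $q(u,g)=0$ for all $g\in H^1(U)$. First,
\[
\|T^*u\|^2-\|Tu\|^2=-4\epsilon\ip{x_iu}{Au}=-2\epsilon\int x_i\Div(u^2V)=2\epsilon\int(V\cdot e_i)\,u^2 .
\]
Next, $q(x_iu,g)=q(x_iu,g)-q(u,x_ig)=\ip{u}{\partial_ig}-\ip{\partial_iu}{g}$. Write $B_l=[\partial_l,A]$. Taking $g=x_iu$ gives $q(x_iu,x_iu)=1$, and taking $g=Au$ gives
\[
q(x_iu,Au)=-2\ip{\partial_iu}{Au}+\ip{u}{B_iu}=-2\int\partial_iu\,(V\cdot\nabla u)+O(\sqrt\lambda).
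\]
Finally, we have $\partial_lA=A\partial_l+B_l$ and $\partial_lA^2=A^2\partial_l+2AB_l+[B_l,A]$. Using $q(u,A^2u)=0$ and the skew-symmetry of $A$, we find
\begin{align*}
q(Au,Au)&=q(Au,Au)+q(u,A^2u)=\sum_{l=1}^n\left(\|\partial_lAu\|^2+\ip{\partial_lu}{\partial_lA^2u}\right)\\
&=\sum_{l=1}^n\left(\|B_lu\|^2+\ip{\partial_lu}{[B_l,A]u}\right)=O(\lambda).
\end{align*}
Altogether $q(Tu,Tu)=-4\epsilon\int\partial_iu\,(V\cdot\nabla u)+O(1)$. Insert these values in \eqref{eq:positive} and divide by $2\epsilon$.
\end{proof}

\subsection{Proof of Proposition \ref{weyl}}
We would like to take $V=e_i$ in Lemma \ref{commutator}, so we correct $e_i$ to make it tangent. The function $d$ is smooth on a collar of $\partial U$ in $\overline U$. Choose a smooth nonincreasing $\eta:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and is supported in $[0,r]$ for a small $r>0$. Define
\[
X=\eta(d)\,d\,\nabla d,\qquad V_i=e_i-\partial_iX,\qquad w=n+2-\Div X .
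\]
On $\partial U$ we have $X=0$ and $\partial_iX=\nu_i\nu$. Hence $X,V_1,\dots,V_n$ are tangent and $\int w=(n+2)|U|$. Moreover $\Div X=\eta(d)+\eta'(d)\,d+\eta(d)\,d\,\Delta d\le2$ if $r$ is small enough, so $w>0$. Note also that $\sum_iV_i\cdot e_i=w-2$.

Let $u=u_j$ with $j\in J$. Since $A_X$ is skew-symmetric, we have the Rellich identity
\[
0=q_j(u,A_Xu)=\sum_{i=1}^n\ip{\partial_iu}{[\partial_i,A_X]u}=\sum_{i=1}^n\int\partial_iu\,(\partial_iX\cdot\nabla u)+\frac12\int u\,\nabla u\cdot\nabla\Div X .
\]
The last term is $O(\sqrt\lambda)$, so $\sum_i\int\partial_iu\,(V_i\cdot\nabla u)=\mu_j+O(\sqrt\lambda)$. Applying Lemma \ref{commutator} with $V=V_i$ and summing over $i$ therefore gives
\[
2\sum_{j\in J}\mu_j\le\sum_{j\in J}(\lambda-\mu_j)\int(w-2)u_j^2+C\sqrt\lambda\,|J| .
\]
Add $2\sum_{j\in J}(\lambda-\mu_j)$ to both sides. By Lemma \ref{berezin} and \eqref{eq:crude},
\[
2\lambda|J|\le\sum_{j\in J}(\lambda-\mu_j)\int wu_j^2+C\sqrt\lambda\,|J|\le2L_{0,n}|U|\lambda^{1+\frac n2}+C\lambda^{\frac{n+1}2}.
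\]
Since $|J|=\sN^N_U(\lambda)$, this is \eqref{eq:weyl} for $\lambda\ge1$. The counting function equals $1$ for $0<\lambda\le\mu_1$ and is bounded for $\lambda\le1$, so \eqref{eq:weyl} holds for all $\lambda>0$ once $\alpha$ is enlarged.\qed

\section{Proof of Theorem \ref{general}}\label{pfgeneral}

Write $K=x+aU$. The embedding $H^1(\Omega')\subset L^2(\Omega')$ is compact. Indeed, let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near $\overline K$, and let $f\in H^1(\Omega')$. After extension by zero, $(1-\zeta)f$ lies in $H^1(\Omega)$ and $\zeta f$ lies in $H^1(D\setminus\overline K)$, where $D$ is a large ball. Both spaces embed compactly in $L^2$.

By the min--max principle, $\sN^N_{\Omega'}(\lambda)\ge\dim F$ for any subspace $F\subset H^1(\Omega)$ whose nonzero elements satisfy
\begin{equation}\label{eq:trial}
\int_{\Omega'}|\nabla f|^2<\lambda\int_{\Omega'}f^2 .
\end{equation}
(The strict inequality makes restriction to $\Omega'$ injective on $F$.) Let $\varphi_j$ be real orthonormal Neumann eigenfunctions of $\Omega$, and let $E_t$ be the span of those with eigenvalue below $t$. Put
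\[
m(\lambda)=\max\left(C_1\lambda^{\frac{n-1}2},C_2\right),\qquad G(\lambda)=L_{0,n}|\Omega|\lambda^{\frac n2}+m(\lambda).
\]
By hypothesis $\sN^N_\Omega\ge G$. Since $|\Omega'|=|\Omega|-|K|$, our goal is
\begin{equation}\label{eq:goal}
\sN^N_{\Omega'}(\lambda)\ge G(\lambda)-L_{0,n}|K|\lambda^{\frac n2}-\delta m(\lambda)\qquad\text{for all }\lambda>0.
\end{equation}

Choose $\Lambda>0$ with $\delta m(\Lambda)\ge2$, and then $\epsilon\in(0,1)$ with $\frac n2\epsilon\,G(\Lambda)\le\delta C_2$. The function $\sigma=\sum_{\mu_j(\Omega)<\Lambda}\varphi_j^2$ is integrable on $\Omega$, and $|K|=a^n|U|$. By absolute continuity of the integral, there is $a_0>0$, independent of $x$, such that for $a<a_0$
\[
\int_K\sigma\le\epsilon\qquad\text{and}\qquad\alpha a^{n-1}\le\tfrac12\delta C_1,
\]
where $\alpha$ is the constant of Proposition \ref{weyl}.

\smallskip
\noindent\emph{The range $\lambda\ge\Lambda$.}
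If $f\in E_\lambda$ is orthogonal in $L^2(K)$ to the first $\sN^N_K(\lambda)$ Neumann eigenfunctions of $K$, then $\int_K|\nabla f|^2\ge\lambda\int_Kf^2$. So every nonzero such $f$ satisfies \eqref{eq:trial}, and $\sN^N_{\Omega'}(\lambda)\ge G(\lambda)-\sN^N_K(\lambda)$. By scaling and Proposition \ref{weyl},
\[
\sN^N_K(\lambda)=\sN^N_U(a^2\lambda)\le L_{0,n}|K|\lambda^{\frac n2}+\alpha a^{n-1}\lambda^{\frac{n-1}2}+1 .
\]
Each of the last two terms is at most $\frac12\delta m(\lambda)$, which gives \eqref{eq:goal}.

\smallskip
\noindent\emph{The range $0<\lambda<\Lambda$.}
Let $f\in E_{(1-\epsilon)\lambda}$ with $\int_\Omega f^2=1$. The Cauchy--Schwarz inequality gives $f^2\le\sigma$, so $\int_{\Omega'}f^2\ge1-\epsilon$. On the other hand $\int_{\Omega'}|\nabla f|^2<(1-\epsilon)\lambda$. Thus \eqref{eq:trial} holds, and
\[
\sN^N_{\Omega'}(\lambda)\ge G\big((1-\epsilon)\lambda\big)\ge(1-\epsilon)^{\frac n2}G(\lambda)\ge G(\lambda)-\tfrac n2\epsilon\,G(\Lambda)\ge G(\lambda)-\delta m(\lambda).
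\]
This gives \eqref{eq:goal} in the remaining range and proves the theorem.\qed

\begin{remark*}
The condition $\overline K\subset\Omega$ was needed only for the compactness of the embedding $H^1(\Omega')\subset L^2(\Omega')$. If that is assumed, then $K\subset\Omega$ suffices, as is also noted in \cite{HJLW26}. The proof does not require $\Omega'$ to be connected.
\end{remark*}

\end{document}
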